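\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\swapnumbers
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\com}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\si}{^{(-)}}
\newcommand{\sit}{^{(-)T}}
\newcommand{\eps}{\epsilon}
\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}
\title{The Nomura Algebra of Yamada's Spin Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A construction of Yamada turns a four-weight spin model of order $n$, or
equivalently an invertible Jones pair $(A,B)$, into a symmetric spin model
$V$ of order $4n$. Chan and Godsil proved that if the Nomura algebra of $A$
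has dimension $r$, then the dimension of the Nomura algebra $\cN_V$ lies
between $3r$ and $3r+n$. They asked for its value.

We determine $\cN_V$ for every invertible Jones pair. Its dimension is
$3r+s$, where $s$ counts the balanced components of an explicit graph with
$r$ components. Hence $3r\le\dim\cN_V\le 4r$, and we show that the ratio
$(\dim\cN_V)/r$ takes every rational value from $3$ to $4$. We also express
the link invariant of $V$ in terms of that of $(A,B)$.
\end{abstract}

\maketitle

\section{Introduction}

The spin models of Jones \cite{Jones} are matrices whose partition functions
give invariants of links. Each spin model $W$ lies in the Bose-Mesner algebra
of an association scheme, its Nomura algebra $\cN_W$ (see \cite{NAlg,JMN}).
Bannai and Bannai \cite{BB} obtained invariants of oriented links from the
more general four-weight spin models. Chan, Godsil and Munemasa \cite{CGM}
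recast these as invertible Jones pairs $(A,B)$.

Extending work of Nomura \cite{NTwist}, Yamada \cite{Yamada} built a
symmetric spin model $V$ of order $4n$ from each four-weight spin model of
order $n$. Chan and Godsil \cite{CG} reproved this by finding a Bose-Mesner
algebra $\cB$ with $V\in\cB\subseteq\cN_V$. It has dimension $3r$, where
$r=\dim\cN_A$. Chan \cite{Chan} described a complement to $\cB$ in $\cN_V$ as
the solution space of a system of matrix equations, and the resulting bounds
\[
3r\le\dim\cN_V\le 3r+n
\]
are the best that we know of. Section~9 of \cite{CG} asks for the dimension
of $\cN_V$, and for the relation between the link invariants of $V$ and of
$(A,B)$. Both problems also appear in \cite{Chan}.

We solve these two problems. In Sections~\ref{s:K} and \ref{s:graph} we
attach to $(A,B)$ a space $\cK$ of dimension at most $r$, and an automorphism
of $\cK$ whose fourth power turns out to be a scalar $\lambda$. Our main
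result, Theorem~\ref{t:main}, says that $\cN_V$ is the direct sum of $\cB$
and a copy of $\cK$ when $\lambda=1$, and is equal to $\cB$ otherwise. It
also gives the dimension directly in terms of the entries of $A$ and $B$. In
particular
\[
3r\le\dim\cN_V\le 4r,
\]
which improves the earlier upper bound whenever $r<n$. (We always have
$r\le n$.)

For pairs that come from ordinary spin models the dimension is either $3r$ or
$4r$, as we show in Section~\ref{s:spin}. This is far from true in general.
By Theorem~\ref{t:range}, every rational number in the interval $[3,4]$ is
equal to $(\dim\cN_V)/r$ for some invertible Jones pair. Finally, in
Section~\ref{s:link} we prove that the partition function of $V$ is the sum
of the partition functions of $(A,B)$ over all orientations of the link.

\section{Invertible Jones Pairs and Nomura Algebras}
\label{s:prelim}

We write $M\circ N$ for the entrywise (Schur) product of two matrices or
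vectors, $M\si$ for the entrywise inverse, and $J$ for the all-ones matrix.
A complex $n\times n$ matrix $W$ is \textsl{type II} if $WW\sit=nI$. A
\textsl{Bose-Mesner algebra} is a commutative matrix algebra that contains
$I$ and $J$ and is closed under transposition and the Schur product. It has a
basis of $01$-matrices with disjoint supports and constant row sums, so each
of its elements is determined by its first row.

For type-II matrices $A$ and $B$, let $\cN_{A,B}$ consist of the matrices $H$
having every vector $Ae_i\circ Be_j$ as an eigenvector. The eigenvalues form
a matrix $\Theta_{A,B}(H)$:
\[
H(Ae_i\circ Be_j)=\Theta_{A,B}(H)_{ij}\,(Ae_i\circ Be_j).
\]
The image of $\Theta_{A,B}$ is denoted by $\cN'_{A,B}$. When $B=A\si$ we
write $\cN_A$ and $\Theta_A$. By \cite{JMN}, $\cN_A$ is a Bose-Mesner
algebra. If $A$ is symmetric, then $\Theta_A$ maps $\cN_A$ onto itself, and
\begin{equation}\label{e:dual}
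\begin{gathered}
\Theta_A(MN)=\Theta_A(M)\circ\Theta_A(N),\qquad
\Theta_A(M\circ N)=n^{-1}\Theta_A(M)\Theta_A(N),\\
\Theta_A(\Theta_A(M))=nM^T .
\end{gathered}
\end{equation}

Two type-II matrices $A$ and $B$ form an \textsl{invertible Jones pair} if
$A$ lies in both $\cN_{A,B}$ and $\cN_{A,B^T}$, with $\Theta_{A,B}(A)=B$ and
$\Theta_{A,B^T}(A)=B^T$. This is equivalent to the definition by braid
relations, and to the definition of a four-weight spin model
\cite[Sections 4, 7 and 9]{CGM}. A matrix $W$ is a \textsl{spin model} if
$(d^{-1}W,W\si)$ is an invertible Jones pair for a square root $d$ of $n$.
If $(A,B)$ is an invertible Jones pair, so is $(cA,cB)$ for each $c\ne0$.
Jaeger \cite{J4} showed that $A$ can be made symmetric by conjugating it by a
diagonal matrix, and that this does not affect the link invariant.

Throughout, $(A,B)$ is an invertible Jones pair of order $n$ with $A$
symmetric, and
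\[
d^2=n,\qquad U=dA,\qquad r=\dim\cN_A,\qquad \Theta=\Theta_{A,B}.
\]
The diagonal entries of $U$ have a common value $\alpha$
\cite[Theorem~7.1]{CGM}. Yamada's matrix is
\[
V=\begin{pmatrix}E\otimes U&J_2\otimes B\si\\
J_2\otimes B\sit&E\otimes U\end{pmatrix},
\qquad\text{where }E=\begin{pmatrix}1&-1\\-1&1\end{pmatrix}.
\]
We use the following results. They are numbered as in the arXiv version of
\cite{CG}.

\begin{theorem}[\cite{CG}, Section 3 and results 5.6, 5.7, 6.1, 6.2]
\label{t:known}\leavevmode
\begin{enumerate}
\item $\Theta$ is an isomorphism from $\cN_{A,B}$, with the matrix product,
to $\cN'_{A,B}$, with the Schur product. Both algebras have dimension $r$.
\item $\cN_{A,B}=\cN_{A,B^T}$, and this algebra is closed under
transposition.
\item If $C$ is type II and $H\in\cN_{A,C}$, then $H^T\in\cN_{A\si,C\si}$ and
$\Theta_{A\si,C\si}(H^T)=\Theta_{A,C}(H)$.
\item Each $H$ in $\cN_{A,B}$ is \textsl{paired} with a unique $K$ in
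$\cN_{A,B}$ such that $\Theta(H)=\Theta_{A,B^T}(K^T)^T$. Moreover $H^T$ is
paired with $K^T$.
\end{enumerate}
\end{theorem}

\begin{theorem}[\cite{Yamada}; \cite{CG}, Theorems 6.7, 7.6 and 7.8]
\label{t:B}
The matrix $V$ is a spin model. The matrices
\[
\begin{pmatrix}
J_2\otimes\Theta_A(F)+E\otimes H&J_2\otimes\Theta(G)\\
J_2\otimes\Theta(G^T)^T&J_2\otimes\Theta_{B\si}(F)+E\otimes K
\end{pmatrix},
\]
where $F\in\cN_A$, $G,H\in\cN_{A,B}$ and $H$ is paired with $K$, form a
Bose-Mesner algebra $\cB$ of dimension $3r$ that is contained in $\cN_V$.
\end{theorem}

Let $\Omega=\{1,\ldots,n\}^2$. For $u=(i,j)$ in $\Omega$ we write $M_u$ for
$M_{ij}$, and we define
\[
p_u=Ue_i\circ Be_j,\qquad q_u=B\sit e_i\circ U\si e_j .
\]
If one of $i$ and $j$ is fixed, the vectors $p_{ij}$ form a basis of
$\com^n$, and so do the vectors $q_{ij}$. If $H$ is paired with $K$, then
parts (c) and (d) of Theorem~\ref{t:known} give
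\begin{equation}\label{e:HK}
\begin{aligned}
Hp_u&=\Theta(H)_u\,p_u,&\qquad H^Tp_u\si&=\Theta(H)_u\,p_u\si,\\
Kq_u&=\Theta(H)_u\,q_u,& K^Tq_u&=\Theta(H^T)_u\,q_u .
\end{aligned}
\end{equation}

The algebra $\cN'_{A,B}$ has a basis of $r$ $01$-matrices whose sum is $J$.
We call these the \textsl{classes}, and identify each with its support in
$\Omega$. Every row and every column of $\Theta(H)$ lists the eigenvalues of
$H$. Consequently each class meets each row.

\section{Intertwiners}
\label{s:K}

We study the matrices that send each $q_u$ to a multiple of $p_u$. Our first
lemma is in the spirit of the Exchange Lemma of \cite{CGM}.

\begin{lemma}\label{l:four}
For $n\times n$ matrices $N$ and $S$, the following are equivalent.
\begin{enumerate}
\item $Nq_u=dS_u\,p_u$ for all $u$.
\item $S^Tp_u=dN_u\,q_u$ for all $u$.
\item $Sq_u\si=dN_u\,p_u\si$ for all $u$.
\item $N^Tp_u\si=dS_u\,q_u\si$ for all $u$.
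\end{enumerate}
\end{lemma}

\begin{proof}
Take $u=(i,j)$ in (a) and (d), and $u=(k,x)$ in (b) and (c). As $U$ is
symmetric, the four conditions say respectively that, for all values of the
free indices,
\begin{align}
\sum_x\frac{N_{kx}}{B_{ix}U_{xj}}&=d\,S_{ij}U_{ki}B_{kj},\label{e:a}\\
\sum_iS_{ij}U_{ki}B_{ix}&=\frac{d\,N_{kx}}{U_{xj}B_{kj}},\label{e:b}\\
\sum_jS_{ij}B_{kj}U_{xj}&=\frac{d\,N_{kx}}{B_{ix}U_{ki}},\label{e:c}\\
\sum_k\frac{N_{kx}}{U_{ki}B_{kj}}&=d\,S_{ij}B_{ix}U_{xj}.\label{e:d}
\end{align}
Both $U$ and $B$ are type II. So multiplying \eqref{e:a} by $B_{ix'}/B_{kj}$
and summing over $i$ gives \eqref{e:b}. Multiplying \eqref{e:a} by
$U_{x'j}/U_{ki}$ and summing over $j$ gives \eqref{e:c}. Multiplying
\eqref{e:b} by $U_{xj}/U_{ki'}$ and summing over $k$ gives \eqref{e:d}. Each
step applies an invertible matrix to both sides, so it can be reversed.
\end{proof}

Let $\cK$ be the space of matrices $N$ that satisfy these conditions for some
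$S$, and write $\Phi(N)=S$. The map $\Phi$ is linear, and it is injective
because the vectors $q_u$ span $\com^n$.

\begin{lemma}\label{l:auto}
The space $\cK$ is closed under Schur multiplication by $\cN'_{A,B}$, and
$\Phi$ is an automorphism of $\cK$. It is given by
\begin{equation}\label{e:Phi}
\Phi(N)=\alpha^{-1}B\si\circ\bigl(A^{-1}(B\si\circ N)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $N\in\cK$, $S=\Phi(N)$ and $H\in\cN_{A,B}$. By Lemma~\ref{l:four}(a) we
have $HN\in\cK$. By Lemma~\ref{l:four}(c) and \eqref{e:HK},
\[
H^TSq_u\si=d\,(\Theta(H)\circ N)_u\,p_u\si,
\]
and therefore $\Theta(H)\circ N\in\cK$.

Putting $x=j$ in \eqref{e:d} and using $U\si=dA^{-1}$ gives \eqref{e:Phi}.
Now $A^{-1}\in\cN_{A,B}$ and $B\si=\Theta(A^{-1})$, so each operation in
\eqref{e:Phi} preserves $\cK$. Thus $\Phi$ maps $\cK$ injectively to itself.
\end{proof}

Equation~\eqref{e:Phi} has the same shape as the formula in \cite{JMN} for
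the duality map of a spin model.

\begin{theorem}\label{t:signed}
For each class $R$, the space $R\circ\cK$ is either zero or is spanned by a
matrix $S_R$ with entries $\pm1$ on $R$. The matrices $S_R$ form a basis of
$\cK$. In particular $\dim\cK\le r$.
\end{theorem}

\begin{proof}
Let $S,S'\in\cK$. Parts (b) and (a) of Lemma~\ref{l:four} give
\[
\Phi^{-1}(S)\,\Phi(S')^Tp_u=dS'_u\,\Phi^{-1}(S)q_u=nS_uS'_u\,p_u .
\]
Hence $S\circ S'\in\cN'_{A,B}$.

By Lemma~\ref{l:auto}, $\cK$ is the direct sum of the spaces $R\circ\cK$. If
$S$ is a non-zero element of $R\circ\cK$, then $S\circ S$ is a non-zero
multiple of $R$, and we may scale $S$ so that $S\circ S=R$. For any $S'$ in
$R\circ\cK$ we have $S\circ S'=cR$ for some $c$, and then $S'=cS$.
\end{proof}

We call a class $R$ \textsl{signed} if $R\circ\cK\ne0$.

\section{The Graph of a Jones Pair}
\label{s:graph}

For $u=(i,j)$ and $v=(k,l)$ in $\Omega$, define
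\begin{equation}\label{e:gd}
\gamma_{uv}=p_u^Tp_v=\sum_xU_{xi}U_{xk}B_{xj}B_{xl},\qquad
\delta_{uv}=q_u^Tq_v=\sum_x\frac1{B_{ix}B_{kx}U_{xj}U_{xl}} .
\end{equation}
We show that these numbers determine both $\cK$ and $\Phi^2$.

\begin{lemma}\label{l:gram}
Let $(x_u)$ and $(y_u)$ be spanning families in $\com^n$ indexed by $\Omega$,
and let $S$ and $T$ be $n\times n$ matrices. There is a matrix $N$ with
$Nx_u=S_uy_u$ and $N^Ty_u=T_ux_u$ for all $u$ if and only if
\[
S_u\,y_u^Ty_v=T_v\,x_u^Tx_v\qquad\text{for all $u$ and $v$.}
\]
\end{lemma}

\begin{proof}
If $N$ exists, both sides equal $y_v^TNx_u$. Conversely, choose a basis from
the vectors $y_v$, and define $N$ by requiring $N^Ty_v=T_vx_v$ on this basis.
Then $y_v^T(Nx_u-S_uy_u)=0$ for each basis vector $y_v$, so $Nx_u=S_uy_u$. It
follows that $x_u^T(N^Ty_v-T_vx_v)=0$ for all $u$ and $v$, so $N^Ty_v=T_vx_v$
for all $v$.
\end{proof}

\begin{corollary}\label{c:gram}
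We have $S_u\gamma_{uv}=T_v\delta_{uv}$ for all $u$ and $v$ if and only if
$T\in\cK$ and $S=\Phi^2(T)$.
\end{corollary}

\begin{proof}
By the lemma, the equations hold if and only if some $N$ satisfies
$Nq_u=dS_up_u$ and $N^Tp_u=dT_uq_u$ for all $u$. By Lemma~\ref{l:four}, these
conditions say that $S=\Phi(N)$ and $N=\Phi(T)$.
\end{proof}

\begin{theorem}\label{t:scalar}
There is a non-zero scalar $\lambda$ such that $\Phi^4(N)=\lambda N$ for all
$N$ in $\cK$. If $u$ lies in a signed class, then
\begin{equation}\label{e:lambda}
\delta_{uv}^2=\lambda\gamma_{uv}^2\qquad\text{for all $v$.}
\end{equation}
\end{theorem}

\begin{proof}
For $S$ in $\cK$, two applications of Corollary~\ref{c:gram} give
\[
\Phi^4(S)_u\,\gamma_{uv}^2=\Phi^2(S)_v\,\gamma_{uv}\delta_{uv}
=S_u\,\delta_{uv}^2 .
\]
For each $u$ there is a $v$ with $\gamma_{uv}\ne0$, so $\Phi^4(S)$ vanishes
wherever $S$ does. By Theorem~\ref{t:signed}, it follows that
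$\Phi^4(S_R)=\lambda_RS_R$ for some $\lambda_R\ne0$. Hence
$\delta_{uv}^2=\lambda_R\gamma_{uv}^2$ for all $u$ in $R$ and all $v$.

Now let $R$ and $R'$ be signed classes. Choose $(1,j)$ in $R$ and $(1,l)$ in
$R'$. The vectors $p_{1l},\ldots,p_{nl}$ form a basis, so
$\gamma_{(1,j),(k,l)}\ne0$ for some $k$. Both sums in \eqref{e:gd} are
unchanged when $j$ and $l$ are exchanged. Therefore
\[
\lambda_R=\frac{\delta^2_{(1,j),(k,l)}}{\gamma^2_{(1,j),(k,l)}}
=\frac{\delta^2_{(1,l),(k,j)}}{\gamma^2_{(1,l),(k,j)}}=\lambda_{R'}.\qedhere
\]
\end{proof}

When $\cK=0$ we put $\lambda=1$.

Jaeger, Matsumoto and Nomura \cite{JMN} compute Nomura algebras from the
components of a graph defined by non-vanishing inner products. We use a
signed version of their idea. Let $\Gamma$ be the bipartite graph on a left
and a right copy of $\Omega$, in which the left vertex $u$ is adjacent to the
right vertex $v$ if $(\gamma_{uv},\delta_{uv})\ne(0,0)$. A component of
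$\Gamma$ is \textsl{balanced} if its left and right vertices can be given
signs $S_u$ and $T_v$ in $\{1,-1\}$ so that
\[
\delta_{uv}=S_uT_v\,\gamma_{uv}
\]
on each of its edges.

\begin{lemma}\label{l:graph}
The graph $\Gamma$ has $r$ components, and their left sides are the classes.
The component with left side $R$ is balanced if and only if $R$ is signed and
$\lambda=1$.
\end{lemma}

\begin{proof}
View a pair of matrices $(S,T)$ as a function on the vertices of $\Gamma$. If
it is constant on components, then $S_u\gamma_{uv}=T_v\gamma_{uv}$ for all
$u$ and $v$. Lemma~\ref{l:gram} then shows that
$(S,T)=(\Theta(H),\Theta(H^T))$ for some $H$ in $\cN_{A,B}$. Conversely,
suppose $(S,T)$ has this form and $H$ is paired with $K$. By \eqref{e:HK} and
Lemma~\ref{l:gram}, applied to $H$ and to $K$,
\[
(S_u-T_v)\gamma_{uv}=(S_u-T_v)\delta_{uv}=0 .
\]
So $(S,T)$ is constant on components. This proves the first claim.

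Suppose the component with left side $R$ is balanced, and extend its signs by
zero to matrices $S$ and $T$. Then $S_u\gamma_{uv}=T_v\delta_{uv}$ for all
$u$ and $v$. So $S\in\cK$ by Corollary~\ref{c:gram}, and $\lambda=1$ by
\eqref{e:lambda}.

Conversely, suppose $R$ is signed and $\lambda=1$. Put $S=S_R$ and
$T=\Phi^{-2}(S)$. On each edge of the component we have
$S_u\gamma_{uv}=T_v\delta_{uv}$ and $\delta_{uv}^2=\gamma_{uv}^2\ne0$. Hence
$T_v=\pm1$, and the component is balanced.
\end{proof}

\section{The Nomura Algebra of $V$}
\label{s:V}

For $N$ in $\cK$, define
\[
\cR(N)=\begin{pmatrix}0&E\otimes N\\E\otimes\Phi^2(N)^T&0\end{pmatrix}.
\]
We can now prove our main result. The first half of the proof recovers the
decomposition of $\cN_V$ given by Chan (see \cite[Section~9]{CG}).

\begin{theorem}\label{t:main}
Let $(A,B)$ be an invertible Jones pair with $A$ symmetric, and let
$r=\dim\cN_A$. Then
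\[
\cN_V=\begin{cases}
\cB\oplus\{\cR(N):N\in\cK\}&\text{if }\lambda=1,\\
\cB&\text{if }\lambda\ne1.
\end{cases}
\]
Its dimension is $3r+s$, where $s$ is the number of balanced components of
$\Gamma$. In particular
\[
3r\le\dim\cN_V\le4r .
\]
\end{theorem}

\begin{proof}
Divide the indices of $V$ into two halves of size $2n$, and let
$\Sigma=I_2\otimes(J_2-I_2)\otimes I_n$. If $x$ and $y$ lie in the same half,
then $Ve_x\circ V\si e_y$ is fixed by $\Sigma$. The remaining vectors
$Ve_x\circ V\si e_y$ are, up to sign,
\begin{equation}\label{e:vectors}
\begin{pmatrix}p_u\\-p_u\\tq_u\\-tq_u\end{pmatrix}
\quad\text{and}\quad
\begin{pmatrix}p_u\si\\-p_u\si\\tq_u\si\\-tq_u\si\end{pmatrix},
\qquad u\in\Omega,\ t=\pm1 .
\end{equation}
Hence $\cN_V$ contains $\Sigma$ and $\Pi=\Theta_V(\Sigma)=E\otimes J_{2n}$.
The maps $M\mapsto\Sigma M$ and $M\mapsto\Pi\circ M$ are commuting
involutions of $\cN_V$. So $\cN_V$ is the direct sum of the four spaces
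\[
\cN^{\sigma\tau}=\{M\in\cN_V:\Sigma M=\sigma M,\ \Pi\circ M=\tau M\},
\qquad\sigma,\tau\in\{+,-\}.
\]
A matrix in $\cN^{\sigma\tau}$ is block diagonal if $\tau=+$, and has zero
diagonal blocks if $\tau=-$. It commutes with $\Sigma$, so its $2n\times2n$
blocks have the form $J_2\otimes C$ if $\sigma=+$, and $E\otimes C$ if
$\sigma=-$.

If $M\in\cN^{++}$ has top left block $J_2\otimes C$, then the eigenvectors
$Ve_i\circ V\si e_j$ with $i,j\le n$ show that $C\in\cN_A$. If
$M\in\cN^{-+}$ has top left block $E\otimes C$, then \eqref{e:vectors} shows
that $C\in\cN_{A,B}$. Since $M$ is determined by its first row, both spaces
have dimension at most $r$. By \eqref{e:dual},
\[
\Theta_V(\Sigma M)=\Pi\circ\Theta_V(M),\qquad
\Theta_V(\Pi\circ M)=\Sigma\,\Theta_V(M).
\]
Thus $\Theta_V$ embeds $\cN^{+-}$ in $\cN^{-+}$. The sum of these three
spaces therefore has dimension at most $3r$. It contains $\cB$, so it equals
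$\cB$.

It remains to decide which matrices
\[
M=\begin{pmatrix}0&E\otimes N\\E\otimes N_1&0\end{pmatrix}
\]
lie in $\cN_V$. Such a matrix annihilates the vectors fixed by $\Sigma$. The
vectors \eqref{e:vectors} are all eigenvectors of $M$ if and only if there
are matrices $S$ and $T$ such that, for all $u$,
\[
Nq_u=dS_up_u,\quad N_1p_u=dS_uq_u,\quad
Nq_u\si=dT_up_u\si,\quad N_1p_u\si=dT_uq_u\si .
\]
By the four parts of Lemma~\ref{l:four}, in order, these conditions say that
\[
S=\Phi(N),\qquad N_1^T=\Phi(S),\qquad N=\Phi(T),\qquad T=\Phi(N_1^T).
\]
Hence $\cN^{--}=\{\cR(N):N\in\cK,\ \Phi^4(N)=N\}$. The result now follows
from Theorems~\ref{t:signed} and \ref{t:scalar} and Lemma~\ref{l:graph}.
\end{proof}

From now on $s$ denotes $\dim\cN_V-3r$.

\begin{corollary}\label{c:scale}
Let $V_c$ be the spin model built from $(cA,cB)$. Then $\cN_{V_c}$ has
dimension $3r+\dim\cK$ for the sixteen scalars with $c^{16}=\lambda$, and has
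dimension $3r$ for all other non-zero $c$.
\end{corollary}

\begin{proof}
Scaling multiplies $p_u$ by $c^2$ and $q_u$ by $c^{-2}$. So it fixes $r$ and
$\cK$, and it multiplies $\Phi$ by $c^{-4}$.
\end{proof}

\section{Jones Pairs on Binary Vector Spaces}
\label{s:family}

We next compute $r$ and $s$ for a large family of pairs. Let $G$ be a finite
vector space over $\FF_2$, with the dot product given by some basis. Its
characters are the functions $\chi_a(g)=(-1)^{a\cdot g}$. Put $d=|G|$ and
$n=d^2$. For any function $f:G\to\com\setminus\{0\}$, let $W$ be the
symmetric matrix indexed by $G\times G$ with
\[
W_{(g,x),(h,y)}=f(g+h)\,(-1)^{(g+h)\cdot(x+y)} .
\]
Matrices of this shape are familiar. When $f$ takes the values $\pm1$ they
come from Maiorana-McFarland bent functions, and Jaeger \cite{JNew} studied
translation invariant spin models on groups of the form $G\times G$.

\begin{lemma}\label{l:W}
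The pair $(d^{-1}W,W)$ is an invertible Jones pair.
\end{lemma}

\begin{proof}
In $\sum_{h,y}W_{(g,x),(h,y)}/W_{(g',x'),(h,y)}$, the sum over $y$ vanishes
unless $g=g'$. In that case the sum over $h$ vanishes unless $x=x'$. So $W$
is type II.

Next let $i_m=(g_m,x_m)$ for $m=1,2,3$. In $\sum_{h,y}\prod_mW_{i_m,(h,y)}$,
the sum over $y$ vanishes unless $h=g_1+g_2+g_3$. The total is therefore
\[
d\,f(g_2+g_3)f(g_1+g_3)f(g_1+g_2)\,
(-1)^{(g_2+g_3)\cdot x_1+(g_1+g_3)\cdot x_2+(g_1+g_2)\cdot x_3},
\]
which equals $dW_{i_1i_2}W_{i_1i_3}W_{i_2i_3}$. Thus
$W(We_i\circ We_j)=dW_{ij}(We_i\circ We_j)$.
\end{proof}

For $a$ and $b$ in $G$, define
\[
f^{\pm}_{a,b}(g)=f(g)f(g+a)\bigl(f(g+b)f(g+a+b)\bigr)^{\pm1}.
\]
We call a function on $G$ \textsl{flat} if it is a scalar multiple of a
character.

\begin{theorem}\label{t:count}
For the pair $(d^{-1}W,W)$ we have
\[
r=|\{(a,b):f^-_{a,b}\text{ is flat}\}|,\qquad
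\dim\cK=|\{(a,b):f^+_{a,b}\text{ is flat}\}| .
\]
If $f^+_{a,b}=\kappa\chi_\eta$ for some $a$, $b$ and $\eta$, then
$\lambda=\kappa^{-4}$.
\end{theorem}

\begin{proof}
Here $U=B=W$. Let $D_{a,h}$ be the diagonal matrix indexed by $G$ whose
$g$-th entry is $f(g+h)f(g+h+a)$. If $i=(h,x)$ and $j=(h+a,x+\xi)$, then
\begin{equation}\label{e:pq}
p_{ij}=\pm(D_{a,h}\chi_\xi)\otimes\chi_a,\qquad
q_{ij}=\pm(D_{a,h}^{-1}\chi_\xi)\otimes\chi_a .
\end{equation}
So a matrix $N$ in $\cN_{A,B}$ or in $\cK$ preserves each subspace
$\com^G\otimes\chi_a$, and acts on it by a matrix $N_a$. A matrix of this
form lies in $\cN_{A,B}$ if and only if all characters are eigenvectors of
each $D_{a,h}^{-1}N_aD_{a,h}$. It lies in $\cK$ if and only if the same holds
for each $D_{a,h}^{-1}N_aD_{a,h}^{-1}$.

A matrix has all characters as eigenvectors exactly when, for each $b$, its
$(g,g+b)$-entry is independent of $g$. Our conditions thus say that
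\begin{equation}\label{e:ratio}
(N_a)_{g,g+b}\big/f^{\pm}_{a,b}(g+h)\quad\text{is independent of $g$}
\end{equation}
for all $a$, $b$ and $h$, with the sign $-$ for $\cN_{A,B}$ and $+$ for
$\cK$. Distinct pairs $(a,b)$ involve disjoint sets of entries. For a given
pair, the solution space has dimension one if all translates of
$f^\pm_{a,b}$ are proportional, and is zero otherwise. The translates are
proportional if and only if $f^\pm_{a,b}$ is flat. This gives both formulas.

Finally suppose $f^+_{a,b}=\kappa\chi_\eta$. Then there is an $N$ in $\cK$
for which $N_a$ is a monomial matrix. So $Nq_u\ne0$ for each $u$ with
parameter $a$ in \eqref{e:pq}, and each such $u$ lies in a signed class. Take
$u$ and $v$ with parameters $(a,h,\xi)=(a,0,\eta)$ and $(a,b,0)$. Then
$\gamma_{uv}=\pm n\kappa$ and $\delta_{uv}=\pm n\kappa^{-1}$, and
\eqref{e:lambda} gives $\lambda=\kappa^{-4}$.
\end{proof}

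We say $f$ is \textsl{normalized} if it is real and $\prod_g|f(g)|=1$.

\begin{corollary}\label{c:norm}
If $f$ is normalized, then $s$ is the number of pairs $(a,b)$ for which
$f^+_{a,b}$ is flat. The set of ratios $s/r$ that arise from normalized
functions is closed under multiplication.
\end{corollary}

\begin{proof}
If $f^+_{a,b}=\kappa\chi_\eta$, then $\kappa$ is real and
$|\kappa|^d=\prod_g|f(g)|^4=1$. Hence $\lambda=1$, which proves the first
claim. If $f_1$ and $f_2$ are normalized functions on $G_1$ and $G_2$, then
$f_1\otimes f_2$ is normalized on $G_1\times G_2$. A tensor product of
nowhere-zero functions is flat if and only if both factors are. So both $r$
and $s$ are multiplicative.
\end{proof}

For example, let $G=\FF_2^2$, with $f(0)=8$ and $f(g)=1/2$ for $g\neq0$. Then
$f^-_{a,b}$ is flat exactly when $b\in\{0,a\}$, and $f^+_{a,b}$ is flat
exactly when $a$ and $b$ are independent. We get a pair of order $16$ with
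$r=7$ and $\dim\cN_V=27$, which lies strictly between $3r$ and $4r$.

\section{The Range of the Dimension}
\label{s:range}

To control $s/r$ exactly, we take the signs of $f$ from a Boolean function.
For a Boolean function $\nu$, put $\partial_a\nu(g)=\nu(g)+\nu(g+a)$. The
function $\partial_a\partial_b\nu$ is unchanged when $a$, $b$ and $a+b$ are
permuted.

Let $Z=\FF_2^k$ with $k\ge3$. Let $Y$ be a vector space of Boolean functions
on $Z$ that contains the monomial $z_1\cdots z_k$, and let $\eps:Y\to\FF_2$
be a non-zero linear map. Put $G=Y\times Z$, identify $Y$ with $Y\times0$,
and extend $\eps$ by $\eps(y,z)=\eps(y)$. Define
\begin{equation}\label{e:f}
\nu(y,z)=y(z),\qquad\chi=(-1)^\eps,\qquad f(g)=(-1)^{\nu(g)}\,2^{\chi(g)} .
\end{equation}
This function is normalized. Finally, put $t=|Y|/2$ and
\[
P(y)=\{z\in Z:\partial_zy\text{ is affine}\},\qquad
w_i=\sum_{y\in Y,\ \eps(y)=i}|P(y)|\quad(i=0,1).
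\]

\begin{lemma}\label{l:rs}
For the function \eqref{e:f},
\[
r=t(5w_0+4w_1-6t)\qquad\text{and}\qquad r-s=2t(w_0-w_1).
\]
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{e:fpm}
f^\pm_{a,b}(g)=(-1)^{\partial_a\partial_b\nu(g)}\,
2^{\chi(g)(1+\chi(a))(1\pm\chi(b))}.
\end{equation}
Let $\Lambda$ be the set of pairs $(a,b)$ for which $\partial_a\partial_b\nu$
is affine, and call $(\eps(a),\eps(b))$ the type of $(a,b)$. By
\eqref{e:fpm}, $r$ counts the pairs in $\Lambda$ not of type $(0,1)$, and $s$
counts those not of type $(0,0)$.

Write $a=(y_a,z_a)$ and $b=(y_b,z_b)$. For $y$ in $Y$,
\[
\partial_a\partial_b\nu(y,z)+\partial_a\partial_b\nu(0,z)
=\partial_{z_a}\partial_{z_b}y(z).
\]
If $(a,b)\in\Lambda$, the left side does not depend on $z$. Take
$y=z_1\cdots z_k$. If $z_a$ and $z_b$ were independent, the right side would
be the indicator function of four points, which is not constant as $k\ge3$.
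So one of $a$, $b$ and $a+b$ lies in $Y$. If $a\in Y$, then
$\partial_a\partial_b\nu(y,z)=\partial_{z_b}y_a(z)$, and so
$(a,b)\in\Lambda$ if and only if $z_b\in P(y_a)$.

It follows that $\Lambda$ contains exactly $tw_i$ pairs of type $(i,j)$ with
$a\in Y$. By symmetry it contains $tw_j$ with $b\in Y$, and $tw_{i+j}$ with
$a+b\in Y$. If two of the three elements lie in $Y$ then all do, and each of
the $t^2$ such pairs of a given type lies in $\Lambda$. Hence $\Lambda$ has
$3tw_0-2t^2$ pairs of type $(0,0)$, and $t(w_0+2w_1)-2t^2$ pairs of each
other type. Both formulas follow.
\end{proof}

\begin{lemma}\label{l:linear}
If $1\le j\le M$, there is a normalized function for which
\[
\frac sr=1-\frac{4(j+6)}{9M+j+66}.
\]
\end{lemma}

\begin{proof}
Take $k=M+2$. Let $Y$ be spanned by the monomials $y_i=z_1\cdots z_{i+2}$ for
$i=1,\ldots,M$, and let $\eps(y)$ be the coefficient of $y_j$ in $y$. Then
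$t=2^{M-1}$ and $|P(0)|=8t$.

Suppose $y_i$ is the term of highest degree in $y$. If the first $i+2$
coordinates of $z$ are zero, then $\partial_zy=0$. Otherwise $\partial_zy$
has degree exactly $i+1$, so it is not affine. Thus $|P(y)|=2^{M-i}$, and the
$2^{i-1}$ functions with highest term $y_i$ contribute $t$ in total to
$w_0+w_1$. This contribution goes to $w_0$ if $i<j$, goes to $w_1$ if $i=j$,
and is shared equally if $i>j$. Hence
\[
w_0=\frac t2(M+j+14),\qquad w_1=\frac t2(M-j+2).
\]
Lemma~\ref{l:rs} now gives $r=t^2(9M+j+66)/2$ and $r-s=2t^2(j+6)$.
\end{proof}

\begin{theorem}\label{t:range}
As $(A,B)$ runs over the invertible Jones pairs with $A$ symmetric, the
values of $\dim\cN_V/\dim\cN_A$ are exactly the rational numbers in the
interval $[3,4]$.
\end{theorem}

\begin{proof}
By Theorem~\ref{t:main}, it is enough to show that $s/r$ takes every rational
value in $[0,1]$. Taking $G=0$ with $f=1$ and with $f=2$ in
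Theorem~\ref{t:count} gives the values $1$ and $0$.

We claim that for each integer $m\ge3$, some normalized function has
$s/r=(m-1)/m$. By Lemma~\ref{l:linear}, it suffices to solve
\begin{equation}\label{e:dioph}
9M+60=(4m-1)(j+6)
\end{equation}
in integers with $1\le j\le M$. Suppose $m\not\equiv7\pmod9$. Then $9$ does
not divide $4m-1$, so we can choose $j\ge1$ with
$(4m-1)(j+6)\equiv6\pmod9$. Equation~\eqref{e:dioph} then defines an integer
$M$, and $9M\ge11j+6$ shows that $M\ge j$. If $m\equiv7\pmod 9$, then $2m-1$
and $2m$ are congruent to $4$ and $5$, and we apply Corollary~\ref{c:norm} to
\[
\frac{m-1}m=\frac{2m-2}{2m-1}\cdot\frac{2m-1}{2m}.
\]
This proves the claim.

Any rational number strictly between $0$ and $1$ can be written as $m_0/m_1$
with $2\le m_0<m_1$. It is the product of the numbers $(m-1)/m$ for
$m_0<m\le m_1$, so Corollary~\ref{c:norm} completes the proof.
\end{proof}

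\section{Pairs that come from Spin Models}
\label{s:spin}

We say that $(A,B)$ \textsl{comes from a spin model} if there is a spin model
$W$, not necessarily symmetric, such that
\[
A=cd^{-1}DWD^{-1},\qquad B=cW\si Q
\]
for a non-zero scalar $c$, an invertible diagonal matrix $D$ and a
permutation matrix $Q$. These are the gauge transformations of \cite{J4}. For
such a pair $\cN_{A,B}=D\cN_WD^{-1}$, and this algebra contains the rank-one
matrix $DJD^{-1}$.

\begin{theorem}\label{t:spin}
If $\cN_{A,B}$ contains a matrix of rank one, then $\dim\cK=r$. Hence
$\dim\cN_V$ is $3r$ or $4r$ whenever $(A,B)$ comes from a spin model. It is
$4r$ if $(A,B)=(d^{-1}W,W\si)$ for a symmetric spin model $W$.
\end{theorem}

\begin{proof}
Suppose $H\in\cN_{A,B}$ has rank one and is paired with $K$. Then the support
of $\Theta(H)$ consists of the pairs $(i,\pi i)$ for a permutation $\pi$, and
by \eqref{e:HK} the matrix $K$ also has rank one. So the vectors
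$p_{i,\pi i}$ are multiples of one vector $\xi$, and the vectors
$q_{i,\pi i}$ are multiples of one vector $\zeta$.

In particular $Be_{\pi j}$ is a multiple of $\xi\circ U\si e_j$. Hence, up to
factors independent of $x$, the $x$-th entry of $p_{i,\pi j}$ is
$\xi_xU_{xi}/U_{xj}$, and the $\pi x$-th entry of $q_{i,\pi j}$ is
\[
\zeta_{\pi x}\frac{B_{j,\pi x}}{B_{i,\pi x}}
=\frac{\xi_j}{\xi_i}\,\zeta_{\pi x}\frac{U_{xi}}{U_{xj}}.
\]
The monomial matrix $N$ with $N_{x,\pi x}=\xi_x/\zeta_{\pi x}$ therefore lies
in $\cK$. As $N$ is invertible, $\Phi(N)$ has no zero entry, and so every
class is signed.

For the last claim, note that $p_u=q_u$ for all $u$. So $\gamma=\delta$ and
every component of $\Gamma$ is balanced.
\end{proof}

One might hope that the upper bound in Theorem~\ref{t:main} is attained only
by pairs that come from spin models. This is false.

\begin{theorem}\label{t:nonspin}
There is an invertible Jones pair with $\dim\cN_V=4r$ that does not come from
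a spin model.
\end{theorem}

\begin{proof}
In \eqref{e:f}, let $k=5$, let $Y$ consist of all Boolean functions on $Z$,
and put
\[
\eps(y)=\sum_{z\in Z}y(z)\phi(z),\qquad\phi=z_1z_2+z_3z_4+z_5 .
\]
Let $Y_z$ be the subspace of functions $y$ such that $\partial_zy$ is affine.
Then
\[
w_0-w_1=\sum_{z\in Z}\sum_{y\in Y_z}(-1)^{\eps(y)} .
\]
If $z\ne0$, then $\partial_z\phi(z')=1$ for some $z'$. The indicator function
$y$ of $\{z',z'+z\}$ lies in $Y_z$ and has $\eps(y)=1$. Also $Y_0=Y$. So
$\eps$ is non-zero on every $Y_z$, and each inner sum vanishes. By
Lemma~\ref{l:rs} we have $s=r$.

Suppose $N\in\cN_{A,B}$ has rank one. In the notation of the proof of
Theorem~\ref{t:count}, some matrix $D_{a,0}^{-1}N_aD_{a,0}$ has rank one and
has all characters as eigenvectors. It is a multiple of some
$\chi_\xi\chi_\xi^T$, so it has no zero entry. By \eqref{e:ratio},
$f^-_{a,b}$ is flat for every $b$. The proof of Lemma~\ref{l:rs} now shows
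that $\eps(a)=1$, $z_a=0$ and $P(y_a)=Z$. Hence $y_a$ has degree at most two.
Then $y_a\phi$ has degree at most four in five variables, so its values sum
to zero. This contradicts $\eps(a)=1$.
\end{proof}

\section{The Link Invariant of $V$}
\label{s:link}

Let $L$ be a connected link diagram with a checkerboard shading that has $m$
shaded faces. Give a crossing the type $\eta=1$ if turning its upper strand
anticlockwise sweeps out the shaded corners, and $\eta=-1$ otherwise. The
\textsl{partition function} of $V$ is
\[
Z_V(L)=(2d)^{-m}\sum\ \prod_{\text{crossings}}(V_{xy})^{\eta}.
\]
The sum is over all assignments of indices of $V$ to the shaded faces, and
$x$ and $y$ are the indices at the shaded corners of the crossing.

Now give $L$ an orientation $o$, and assign indices in $\{1,\ldots,n\}$ to
the shaded faces. View each crossing with both strands pointing upwards. If
its top and bottom corners are shaded, with indices $x$ and $y$, its weight
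is $(U_{xy})^\eta$. If its left and right corners are shaded, with indices
$x$ and $y$ respectively, its weight is $(B_{xy})^{-\eta}$. Thus positive
crossings carry $U$ or $B$, in agreement with the braid group representation
in \cite[Section~2]{CGM}. The partition function $Z_{A,B}(L,o)$ of the
four-weight spin model is $d^{-m}$ times the sum, over all assignments, of
the product of these weights. Each partition function becomes a link
invariant when divided by $\alpha^w$, where $w$ is the writhe.

\begin{theorem}\label{t:link}
We have $Z_V(L)=\sum_oZ_{A,B}(L,o)$, where $o$ runs over all orientations of
$L$.
\end{theorem}

\begin{proof}
Write an index of $V$ as $(\ell,\sigma,x)$, where $\ell\in\{0,2\}$ gives the
half, $\sigma=\pm1$ and $1\le x\le n$. The entry of $V$ in row
$(\ell,\sigma,x)$ and column $(\ell',\sigma',y)$ is $\sigma\sigma'U_{xy}$ if
$\ell=\ell'$, and is $1/B_{xy}$ if $(\ell,\ell')=(0,2)$.

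Fix the labels $\ell$ of the shaded faces, and call a crossing \textsl{level}
if its shaded corners have equal labels. Summing over the signs $\sigma$
gives a factor $2^m$ if every shaded face has an even number of corners at
level crossings, and gives zero otherwise. By planar duality, this parity
condition says that the level crossings form an edge cut in the graph of
unshaded faces. Equivalently, the unshaded faces can be labelled with $1$ and
$3$ so that, at each crossing, exactly one pair of opposite corners has equal
labels. When this is possible, it can be done in exactly two ways.

Given such a labelling of all faces, direct each edge of $L$ so that the
label on its right is one more, modulo $4$, than the label on its left. The
labels around a crossing have the form $c,c+1,c,c-1$, so this gives an
orientation of $L$. Conversely, each orientation has an Alexander numbering.
This is an integer labelling that increases by one from the left of each edge
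to its right, and it is unique up to an additive constant. Taking it to be
even on the shaded faces and reducing modulo $4$, we see that each
orientation arises from exactly two labellings.

These two factors of two cancel. It therefore remains to show that, for each
orientation $o$ and each such Alexander numbering $\ell$, the sum over the
indices $x$ equals $d^mZ_{A,B}(L,o)$. The weights in this sum are those of
$Z_{A,B}(L,o)$, except that $B^T$ replaces $B$ at the crossings whose left
face has $\ell\equiv2\pmod4$.

We use two results of Jaeger \cite{J4} (see also \cite[Section~8]{CGM}).
First, $B^T$ is obtained from $B$ by permuting columns, say
$B_{yx}=B_{x,\pi y}$. This implies $B_{\pi x,\pi y}=B_{xy}$. Second, if
$(C,B)$ is an invertible Jones pair, then $C=DAD^{-1}$ for a diagonal matrix
$D$. If $C$ is symmetric then $D^2$ is scalar, so we may take the diagonal
entries of $D$ to be $\pm1$.

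On each shaded face numbered $\ell$, substitute
$\pi^{-\lfloor\ell/4\rfloor}x$ for the index $x$. This leaves each $B$
unchanged and turns each $B^T$ into $B$. At the level crossings whose shaded
faces are numbered $\ell$, it conjugates $U$ by a permutation matrix that
commutes with $B$. By the second result, it therefore replaces $U$ by
$D_\ell UD_\ell$, for a diagonal matrix $D_\ell$ of signs. These signs
cancel, because each shaded face has an even number of corners at level
crossings.
\end{proof}

For $n=1$ the sum is essentially the generating function for the writhes of
the orientations, which Jaeger \cite{JNew} obtained from a spin model. He
also proved in \cite{J4} that the invariant of a four-weight spin model is
unchanged when all components are reversed. So on knots, the invariant of $V$
is twice the invariant of $(A,B)$.

\section{Comments}

Theorem~\ref{t:main} reduces the calculation of $\dim\cN_V$ to a search of
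the graph $\Gamma$. The following example suggests that a much simpler
formula is unlikely. Take a simple graph with vertex set $X$, and let
$G=\FF_2^X$. For an edge $e=xy$ put $\chi_e(g)=(-1)^{g_x+g_y}$, and define a
normalized function by $\log_2f=\sum_e\chi_e$. Then
\[
\log_2f^+_{a,b}=\sum_e(1+\chi_e(a))(1+\chi_e(b))\,\chi_e .
\]
So $f^+_{a,b}$ is flat if and only if $x\mapsto(a_x,b_x)$ is a proper
colouring. By Corollary~\ref{c:norm}, $\dim\cN_V-3r$ is the number of proper
$4$-colourings of the graph.

Theorem~\ref{t:range} settles which ratios occur, but the pairs used in its
proof have large $r$. We have not determined which integers between $3r$ and
$4r$ occur for a prescribed value of $r$. Nor have we addressed the problem,
also posed in \cite{CG}, of recognizing the spin models that are gauge
equivalent to one of Yamada's.

\end{document}
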